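\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sprt}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nrm{\lVert}{\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lebesgue points and maximal non-compactness of Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

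\begin{abstract}
Lang, Musil, Ol\v s\'ak and Pick proved that sharp Sobolev embeddings into weak
Lebesgue spaces are maximally non-compact. Their proof, like its later
generalization, distributes many almost extremal functions among the balls of a
finite covering. We give a proof of a few lines, which magnifies the covering at
a common Lebesgue point of the centers and applies Fatou's lemma. For the target
$L^\infty$, the same lines replace their coloring argument and show that the
measure of non-compactness is half the supremum of oscillations over the unit
ball. The explicit value which they state in that case is confirmed for
first-order embeddings and disproved for the second-order embedding in the plane.
\end{abstract}

\maketitle

\section{Introduction}

An operator is compact when the image of the unit ball has a finite covering by
balls of any prescribed radius. When it is not, one may ask how small the radius
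can be made. A single ball centered at the origin does the job once its radius
exceeds the operator norm, and for some operators no finite family of balls does
better. In what follows, $B_X$ is the open unit ball of a quasinormed space $X$.

\begin{definition}
For a linear map $T\colon X\to Y$, let $\alpha(T)$ be the infimum of all
$\varrho>0$ such that $T(B_X)\subset\bigcup_{i=1}^m(v_i+\varrho B_Y)$ for some
finite family $v_1,\dots,v_m\in Y$. This number is the \emph{ball measure of
non-compactness} of $T$. Always $\alpha(T)\le\nrm T$, and $T$ is called
\emph{maximally non-compact} if equality holds.
\end{definition}

We are concerned with Sobolev embeddings. Unless stated otherwise,
$\Omega\subset\rn$ is bounded, open and nonempty, and real functions on $\Omega$
are extended by zero to $\rn$. The space $V_0^kX(\Omega)$ consists of the
functions whose extension has weak derivatives up to order $k$ and for which
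\[
 \nrm u_{V_0^kX}=\sum_{\abs\beta=k}\nrm{D^\beta u}_X<\infty .
\]
For $k<n$, $1\le p<n/k$ and $p^*=np/(n-kp)$, consider the identity
\begin{equation}\label{E:emb}
 I\colon V_0^kL^{p,q}(\Omega)\to L^{p^*,s}(\Omega).
\end{equation}
Its maximal non-compactness is due to Hencl~\cite{Hen} for Lebesgue spaces and to
Bouchala~\cite{Bou} for $q\le s<\infty$. Both use the disjoint superadditivity of
the target. Lang, Musil, Ol\v s\'ak and Pick showed that this property fails for
$s=\infty$ and that \eqref{E:emb} is maximally non-compact even so
\cite[Theorem~4.2]{LMOP}. This is the theorem we reprove.

The proof in \cite{LMOP} places many disjoint copies of an almost extremal
function in $\Omega$. By the pigeonhole principle, many of them are close to the
same center, and a separate estimate for each of the two usual weak Lebesgue
functionals shows that this center is too large. Mal\'y, Mihula, Musil and Pick
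\cite[Section~3]{MMMP} treat general Marcinkiewicz targets, again by a pigeonhole
argument over disjoint sets and a bound on the centers. There is a shorter route
when the target quasinorm is absolutely continuous, since one can then move the
test function to a set on which all the centers have small quasinorm; see
\cite[Theorem~3.3]{ELM} and \cite[Theorem~3.1]{LMP}. That idea is the closest to
ours, but weak Lebesgue quasinorms are not absolutely continuous.

\begin{question}\label{Q:1}
Can the centers of a covering be discarded as directly when $s=\infty$?
\end{question}

They can, because it is enough to make them small pointwise. The embedding is
invariant under a rescaling, as was already exploited in \cite{Bou,LMOP}. We
apply this rescaling to the centers. At a Lebesgue point they tend to zero almost
everywhere along a sequence, and Fatou's lemma removes them. Such a blow-up is a
standard device in real analysis, but we have not seen it used for this problem.
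The whole proof is contained in Sections~\ref{S:rescaling} and~\ref{S:main}. It
uses neither disjoint copies nor any form of the triangle inequality, and it
treats both weak Lebesgue functionals at once.

The other two sections concern the companion results of \cite{LMOP} and are not
needed for the main theorem. In Section~\ref{S:shrinking} we give a short proof
of the abstract principle \cite[Theorem~4.1]{LMOP}. We also show by examples that
two points in the statements of \cite{LMOP} have to be amended. The abstract
principle requires translation invariance, which its original proof uses tacitly.
And if the domain is built on the $f^{**}$ version of the Lorentz norm with
$q<\infty$, the defining integral has to run over $(0,\infty)$, as in \cite{BS},
rather than over $(0,\abs\Omega)$.

Finally, for $k\le n$ there is the bounded limiting embedding (cf.~\cite{St})
\begin{equation}\label{E:limiting}
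 I\colon V_0^kL^{n/k,1}(\Omega)\to L^\infty(\Omega),
\end{equation}
for which \cite[Theorem~5.5]{LMOP} states that $\alpha(I)=2^{-k/n}\nrm I$. The
lower bound is obtained there from a coloring problem, and a proof avoiding it
is given in \cite{MMMP}.

\begin{question}\label{Q:2}
What does the blow-up give for \eqref{E:limiting}?
\end{question}

Now the centers tend to constants. This yields the lower bound for all $k\le n$
and equality for $k=1$ (Theorem~\ref{T:span}). Equality is false in general: for
$n=k=2$ we find that $\nrm I=1/12$ and $\alpha(I)\ge1/22$
(Proposition~\ref{P:plane}). We recover the qualitative conclusion
$\alpha(I)<\nrm I$ when $k<n$ (Theorem~\ref{T:strict}) and when $k=n\le2$. We do
not decide it for $k=n\ge3$.

\section{Rescaling in Lorentz and Sobolev spaces}\label{S:rescaling}

\subsection*{Rearrangements}
For a measurable function $f$ on $\rn$ and $t>0$, put
\[
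 f^*(t)=\inf\{\lambda>0:\abs{\{\abs f>\lambda\}}\le t\},
 \qquad f^{**}(t)=\frac1t\int_0^tf^*(s)\dd s .
\]
We shall use the elementary fact \cite[Chapter~2, Proposition~1.7]{BS} that
$\abs f\le\liminf\abs{f_j}$ a.e.\ implies $f^*\le\liminf f_j^*$.

\subsection*{Lorentz spaces}
For $0<p,q\le\infty$, the spaces $L^{p,q}$ and $L^{(p,q)}$ are given by
\[
 \nrm f_{L^{p,q}}=\nrm[\big]{t^{\frac1p-\frac1q}f^*(t)}_{L^q(0,\infty)},
 \qquad
 \nrm f_{L^{(p,q)}}=\nrm[\big]{t^{\frac1p-\frac1q}f^{**}(t)}_{L^q(0,\infty)}.
\]
The weak Lebesgue spaces correspond to $q=\infty$, and $p=q=\infty$ gives
$L^\infty$. Replacing $(0,\infty)$ by $(0,\abs\Omega)$, as in \cite{LMOP},
changes nothing for $L^{p,q}(\Omega)$, or for $L^{(p,\infty)}(\Omega)$ with
$p\ge1$. For $L^{(p,q)}(\Omega)$ with $q<\infty$, see Example~\ref{X:truncated}.
By the fact above and Fatou's lemma, each of these functionals has the
\emph{Fatou property}:
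\begin{equation}\label{E:fatou}
 \abs f\le\liminf_{j\to\infty}\abs{f_j}\ \text{ a.e.}
 \quad\Longrightarrow\quad \nrm f\le\liminf_{j\to\infty}\nrm{f_j}.
\end{equation}

\subsection*{Dilations}
For $0<r\le\infty$, $z\in\rn$ and $\delta>0$, let
\[
 T^r_{z,\delta}f(x)=\delta^{-n/r}f\Bigl(\frac{x-z}\delta\Bigr).
\]
Then $(T^r_{z,\delta}f)^*(t)=\delta^{-n/r}f^*(\delta^{-n}t)$, and likewise for
$f^{**}$. Hence $T^r_{z,\delta}$ preserves the functionals of $L^{r,s}$ and
$L^{(r,s)}$ for every $s$.

Suppose that $\frac1r=\frac1p-\frac kn$ and that $X$ is $L^{p,q}$ or $L^{(p,q)}$.
Since $D^\beta T^r_{z,\delta}u=T^p_{z,\delta}D^\beta u$ for $\abs\beta=k$, the map
$T^r_{z,\delta}$ also preserves $\nrm\cdot_{V_0^kX}$. If $z\in\Omega$, then
$z+\delta\Omega\subset\Omega$ for small $\delta$. Thus the unit ball $B$ of
$V_0^kX(\Omega)$ has the following property:
\begin{equation}\label{E:stable}
 \text{if $u\in B$ and $z\in\Omega$, then $T^r_{z,\delta}u\in B$ for all
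 sufficiently small $\delta>0$.}
\end{equation}

\section{Maximal non-compactness for weak Lebesgue targets}\label{S:main}

The following principle answers Question~\ref{Q:1}.

\begin{theorem}\label{T:blowup}
Let $1<r\le\infty$, let $Y$ be $L^{r,\infty}$ or $L^{(r,\infty)}$, and let $B$ be
a set of measurable functions on $\Omega$ satisfying \eqref{E:stable}. Suppose
that finitely many balls of radius $\varrho$ in $Y(\Omega)$ cover $B$, and let
$u\in B$. If $r<\infty$, then $\nrm u_Y\le\varrho$. If $r=\infty$, then
$\nrm{u-c}_{L^\infty(\Omega)}\le\varrho$ for some constant $c$.
\end{theorem}

\begin{proof}
As $r>1$, the centers of the balls are integrable, so they have a common Lebesgue
point $z\in\Omega$. By \eqref{E:stable}, one of the balls, say with center $v$,
contains $T^r_{z,\delta_j}u$ for a sequence $\delta_j\to0$. Undoing the dilation,
we get
\[
 \nrm[\big]{u-\delta_j^{n/r}v(z+\delta_j\,\cdot)}_Y
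 =\nrm[\big]{T^r_{z,\delta_j}u-v}_Y<\varrho .
\]
Since $z$ is a Lebesgue point and $\Omega$ is bounded,
$v(z+\delta_j\,\cdot)\to v(z)$ in $L^1(\Omega)$, and hence a.e.\ in $\Omega$ along
a subsequence. Along it, the functions on the left converge a.e.\ in $\Omega$ to
$u$ if $r<\infty$, and to $u-v(z)$ if $r=\infty$. Now apply \eqref{E:fatou}.
\end{proof}

The main theorem follows at once.

\begin{theorem}[{\cite[Theorem~4.2]{LMOP}}]\label{T:main}
Let $1\le k<n$, $1\le p<n/k$ and $1\le q\le\infty$. Let $X$ be $L^{p,q}$ or
$L^{(p,q)}$, and let $Y$ be $L^{p^*,\infty}$ or $L^{(p^*,\infty)}$. Then the
identity $I\colon V_0^kX(\Omega)\to Y(\Omega)$ satisfies $\alpha(I)=\nrm I$.
\end{theorem}

\begin{proof}
The unit ball of $V_0^kX(\Omega)$ satisfies \eqref{E:stable} with
$r=p^*\in(1,\infty)$. By Theorem~\ref{T:blowup}, the radius of any finite
covering of it is at least $\nrm I$.
\end{proof}

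\begin{remark}
We did not assume that $I$ is bounded; if it is not, both sides are infinite. The
second index of the target played no role either, so the same proof covers
\eqref{E:emb} for $s<\infty$, the case treated in \cite{Hen,Bou}.
\end{remark}

\section{Embeddings with the shrinking property}\label{S:shrinking}

In \cite{LMOP}, Theorem~\ref{T:main} is deduced from a statement about domain
spaces on which dilations need not act.

\begin{definition}
A bounded embedding $I\colon X(\Omega)\to Y(\Omega)$ of quasinormed function
spaces has the \emph{shrinking property} if
$\nrm I=\sup\{\nrm u_Y:u\in B_X,\ \sprt u\subset G\}$ for each nonempty open
$G\subset\Omega$. We call $X(\Omega)$ \emph{translation invariant} if
$u(\cdot-z)\in B_X$ whenever $u\in B_X$ is supported in a ball $G\subset\Omega$
with $G+z\subset\Omega$.
\end{definition}

In this setting one test function still suffices. An average over its translates
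takes the place of the Lebesgue point.

\begin{theorem}\label{T:abstract}
Let $\Omega\subset\rn$ be open and nonempty, possibly unbounded. Let $Y$ be
$L^{r,\infty}$ with $0<r<\infty$, or $L^{(r,\infty)}$ with $1\le r<\infty$. If
$X(\Omega)$ is translation invariant and $I\colon X(\Omega)\to Y(\Omega)$ has the
shrinking property, then $\alpha(I)=\nrm I$.
\end{theorem}

For $r<1$, the space $L^{(r,\infty)}(\Omega)$ of \cite{LMOP} is either trivial or
normed by a multiple of $\nrm\cdot_{L^{(1,\infty)}}$, so that case is included as
well.

\begin{proof}
Let the balls $v_i+\varrho B_Y$, $i=1,\dots,m$, cover $B_X$. Fix
$0<\lambda<\nrm I$ and $0<\varepsilon<1$. We may assume that $2G\subset\Omega$ for
a ball $G$ centered at the origin. Choose $M>0$ so large that
$A=\{x\in2G:\max_i\abs{v_i(x)}>M\}$ has measure less than $\varepsilon\abs G$.
Take a ball $G'\subset G$ with $M\abs{G'}^{1/r}\le\varepsilon\lambda$, and a
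function $u\in B_X$ supported in $G'$ with $\nrm u_Y>\lambda$.

There is a set $E\subset G'$ of some measure $t>0$ on which
$\abs u\ge\lambda t^{-1/r}$ holds pointwise if $Y=L^{r,\infty}$, and in the mean
if $Y=L^{(r,\infty)}$. (In the latter case, note that $t^{1/r}u^{**}(t)$ is
nonincreasing for $t\ge\abs{G'}$.) Let $\mu$ be the probability measure on $E$
with density proportional to $1$ or to $\abs u$, respectively. By Fubini's
theorem, $\int_G\mu(A-z)\dd z\le\abs A<\varepsilon\abs G$. So for some $z\in G$ the
set $F=E\setminus(A-z)$ has $\mu(F)>1-\varepsilon$. On $F$ we have
$\abs{v_i(\cdot+z)}\le M\le\varepsilon\lambda t^{-1/r}$ for every $i$, whence
\[
 \nrm{u(\cdot-z)-v_i}_Y\ge
 \begin{cases}
  (1-\varepsilon)\lambda t^{-1/r}\abs F^{1/r}\ge(1-\varepsilon)^{1+1/r}\lambda
   &\text{if $Y=L^{r,\infty}$},\\[2pt]
  t^{1/r-1}\int_F(\abs u-M)\ge(1-2\varepsilon)\lambda
   &\text{if $Y=L^{(r,\infty)}$}.
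 \end{cases}
\]
Since $u(\cdot-z)\in B_X$, the left-hand side is less than $\varrho$ for some $i$.
Let $\varepsilon\to0$ and $\lambda\to\nrm I$.
\end{proof}

Translation invariance is not among the stated hypotheses of
\cite[Theorem~4.1]{LMOP}, but it cannot be omitted. To see this we combine two
constructions from that paper, the introductory example and the functions in its
Theorem~2.1.

\begin{example}
Let the balls $G_1,G_2,\dots$ form a base of the topology of $\Omega$. Choose
inductively disjoint compact nowhere dense sets $E_j\subset G_j$ with
$0<\abs{E_{j+1}}\le\abs{E_j}/2$, and put $u_j=\abs{E_j}^{-1/2}\chi_{E_j}$. Let
$X(\Omega)$ consist of the sums $u=\sum c_ju_j$ with
$\nrm u_X=\sum\abs{c_j}<\infty$, and let $Y=L^{2,\infty}$. We have
$\nrm u_Y\le\nrm u_{L^2}\le\nrm u_X$ and $\nrm{u_j}_Y=1$. So $\nrm I=1$ and $I$
has the shrinking property. On the other hand, $v=\sum u_j$ satisfies
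$\nrm v_Y\le\sqrt2$. The coefficients of any $u\in B_X$ lie in a subinterval of
$[-1,1]$ of length one. Hence $\abs{u-cv}\le(\frac12+\varepsilon)v$ for some $c$
in a fixed finite $\varepsilon$-net of $[-1,1]$, and $\alpha(I)\le1/\sqrt2$.
\end{example}

If the integral defining $L^{(p,q)}$, $q<\infty$, is cut off at $\abs\Omega$, the
norm is no longer invariant under dilations. Theorem~\ref{T:abstract} still gives
the conclusion of Theorem~\ref{T:main} whenever the shrinking property holds. In
general, however, both fail for this norm.

\begin{example}\label{X:truncated}
Let $n=2$, $k=q=1$, $\abs\Omega=1$ and $1\le p\le3/2$. Let $Y$ be as in
Theorem~\ref{T:main}, and put
\[
 \nrm f_X=\int_0^1t^{\frac1p-1}f^{**}(t)\dd t=\int_0^1f^*(s)W(s)\dd s,
 \qquad W(s)=\int_s^1t^{\frac1p-2}\dd t .
\]
Then $\nrm f_X\ge\nrm f_{L^1}$, and $s^{1/p-1}/W(s)\to1-1/p$ as $s\to0$. By
Rellich's theorem, the unit ball $B$ of $V_0^1X(\Omega)$ is precompact in $L^1$.
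For fixed $M$, the truncations $u_M=\max\{-M,\min\{u,M\}\}$, $u\in B$, therefore
form a precompact subset of $L^{p^*}$. Sobolev's inequality and
$\nrm\cdot_{L^p}\le\nrm\cdot_{L^{p,1}}$ give
\[
 \nrm{u-u_M}_{L^{p^*}}
 \le C\sum_{i=1}^2\int_0^{\abs{\{\abs u>M\}}}(\partial_iu)^*(s)\,s^{\frac1p-1}\dd s
 \le C\Bigl(1-\frac1p+o(1)\Bigr)
\]
as $M\to\infty$, uniformly in $u\in B$, with $C$ independent of $p\in[1,3/2]$.
Since $\nrm\cdot_Y\le\nrm\cdot_{L^{p^*}}$, we get $\alpha(I)\le C(1-1/p)$. A fixed
test function shows that $\nrm I\ge c>0$ with $c$ independent of $p$. Thus
$\alpha(I)<\nrm I$ for all $p$ close to $1$, and $I$ is even compact for $p=1$.
\end{example}

\section{The limiting embedding into $L^\infty$}\label{S:limiting}

We turn to Question~\ref{Q:2}. From now on, $I$ is the embedding
\eqref{E:limiting} and $B$ is the unit ball of its domain. Write
$\osc u=\esssup_\Omega u-\essinf_\Omega u$. As in \cite{LMOP}, the \emph{span} of
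$I$ is $\sigma(I)=\sup_{u\in B}\osc u$.

In the next proof, only the bound $\alpha(I)\ge\sigma(I)/2$ is obtained in a new
way. The other steps follow \cite[Propositions~5.1 and~5.4]{LMOP}, and the
oscillation estimate for $k=1$ goes back to \cite{CP}.

\begin{theorem}\label{T:span}
If $1\le k\le n$, then $\alpha(I)=\sigma(I)/2\ge2^{-k/n}\nrm I$. Equality holds
for $k=1$.
\end{theorem}

\begin{proof}
Theorem~\ref{T:blowup} with $r=\infty$ gives $\alpha(I)\ge\sigma(I)/2$.
Conversely, every $u\in B$ is within $\sigma(I)/2$ of a constant from the compact
interval $[-\nrm I,\nrm I]$, so $\alpha(I)\le\sigma(I)/2$.

Given $u\in B$ and distinct $z,z'\in\Omega$, put
$w=2^{-k/n}(T^\infty_{z,\delta}u-T^\infty_{z',\delta}u)$. For small $\delta$ the
two terms have disjoint supports in $\Omega$. Doubling a distribution function
multiplies the $L^{n/k,1}$ norm by $2^{k/n}$, so $w\in B$. Since
$\osc w=2^{1-k/n}\nrm u_{L^\infty}$, we obtain $\sigma(I)\ge2^{1-k/n}\nrm I$.

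Let $k=1$ and $u\in B$. Then $u^\pm\in V_0^1L^{n,1}(\Omega)$ and
$\abs{\partial_iu^\pm}=\abs{\partial_iu}\chi_{\{\pm u>0\}}$. The formula
$\nrm f_{L^{n,1}}=n\int_0^\infty\abs{\{\abs f>\lambda\}}^{1/n}\dd\lambda$ and the
inequality $a^{1/n}+b^{1/n}\le2^{1-1/n}(a+b)^{1/n}$ yield
\[
 \osc u\le\nrm I\bigl(\nrm{u^+}_{V_0^1L^{n,1}}+\nrm{u^-}_{V_0^1L^{n,1}}\bigr)
 \le2^{1-1/n}\nrm I. \qedhere
\]
\end{proof}

For $k\ge2$, the functions $u^\pm$ need not belong to the Sobolev space. In
\cite[Proposition~5.4]{LMOP} they are mollified and disjoint superadditivity is
then applied, but the mollified parts may overlap. The resulting formula is in
fact false.

\begin{proposition}\label{P:plane}
If $n=k=2$, then $\nrm I=\frac1{12}$ and $\frac1{22}\le\alpha(I)\le\frac1{18}$. In
particular, $2^{-k/n}\nrm I<\alpha(I)<\nrm I$.
\end{proposition}

\begin{proof}
The domain norm is $N(u)=\nrm{u_{xx}}_{L^1}+\nrm{u_{xy}}_{L^1}+\nrm{u_{yy}}_{L^1}$.
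We claim that, for $u\in C_c^\infty(\R^2)$ and $a,b\in\R^2$,
\begin{equation}\label{E:mixed}
 \nrm{u_{xy}}_{L^1}\ge4\abs{u(a)}
 \quad\text{and}\quad
 \nrm{u_{xy}}_{L^1}\ge3\abs{u(a)-u(b)}.
\end{equation}
The first bound holds because the integral of $u_{xy}$ over each quadrant with
vertex $a$ is $\pm u(a)$. For the second, by reflection and continuity we may
assume that $a_1<b_1$ and $a_2<b_2$. The horizontal and vertical lines through $a$
and $b$ cut the plane into nine cells. Let $m_{ij}$ be the integral of $u_{xy}$
over the cell in the $i$-th column from the left and the $j$-th row from below.
Then
\[
 m_{11}-m_{33}=m_{23}-m_{12}=m_{32}-m_{21}=u(a)-u(b),
\]
and the claim follows.

The function $\tilde u(x,y)=u(x+y,x-y)$ has the same range as $u$, and
$2\nrm{\tilde u_{xy}}_{L^1}=\nrm{u_{xx}-u_{yy}}_{L^1}$. Applying \eqref{E:mixed}
to both $u$ and $\tilde u$, we get $N(u)\ge12\abs{u(a)}$ and
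$N(u)\ge9\abs{u(a)-u(b)}$. By mollification, $\nrm I\le1/12$ and
$\sigma(I)\le1/9$.

For the lower bounds, let $\Lambda(x)=\max\{1-\abs x,0\}$ and
$F(x)=\Lambda(x+1)-\Lambda(x-1)$. Regarded as measures,
$\Lambda,\Lambda',\Lambda''$ have total variations $1,2,4$, and $F,F',F''$ have
total variations $2,4,6$. With total variations in place of $L^1$ norms,
\[
 N\bigl(\Lambda(x)\Lambda(y)\bigr)=4\cdot1+2\cdot2+1\cdot4=12,
 \qquad
 N\bigl(F(x)\Lambda(y)\bigr)=6\cdot1+4\cdot2+2\cdot4=22 .
\]
The first function takes the value $1$, and the second takes both $1$ and $-1$.
Their mollifications converge uniformly and do not increase $N$. A map
$T^\infty_{z,\delta}$ moves the supports into $\Omega$ without changing $N$ or the
range. Hence $\nrm I\ge1/12$ and $\sigma(I)\ge1/11$, and Theorem~\ref{T:span}
completes the proof.
\end{proof}

Since the formula fails, the assertion $\alpha(I)<\nrm I$ needs a different proof
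for $k\ge2$. We give one for $k<n$, based on two classical results. The first is
Lorentz's duality theorem \cite{Lor}: for $1<p<\infty$, the functional
$\nrm\cdot_{L^{p,1}}$ is a norm, and the dual of $L^{p,1}(\rn)$ is isometrically
the space of functions $g$ with finite norm
\[
 [g]=\frac1p\sup_{0<\abs E<\infty}\abs E^{-1/p}\int_E\abs g .
\]
The second is the Markov--Kakutani theorem \cite[Theorem~V.10.6]{DS}: a commuting
family of continuous linear maps preserving a nonempty compact convex subset of a
Hausdorff topological vector space has a common fixed point in that subset.

\begin{theorem}\label{T:strict}
If $1\le k<n$, then $\alpha(I)<\nrm I$.
\end{theorem}

\begin{proof}
Put $p=n/k>1$. By rescaling,
$\abs{u(0)}\le\nrm I\sum_{\abs\beta=k}\nrm{D^\beta u}_{L^{p,1}}$ for all
$u\in C_c^\infty(\rn)$. The Hahn--Banach theorem provides functions $g_\beta$ with
\begin{equation}\label{E:kernel}
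 [g_\beta]\le\nrm I
 \quad\text{and}\quad
 u(0)=\sum_{\abs\beta=k}\int g_\beta D^\beta u
 \quad\text{for all $u\in C_c^\infty(\rn)$}.
\end{equation}
The tuples $(g_\beta)$ satisfying \eqref{E:kernel} form a weak$^*$ compact convex
set. It is preserved by the commuting weak$^*$ continuous maps
$g_\beta\mapsto\lambda^{n-k}g_\beta(\lambda\,\cdot)$, $\lambda>0$. We may
therefore take every $g_\beta$ homogeneous of degree $k-n$. We claim that any
function $g$ with this homogeneity and with $0<[g]<\infty$ satisfies
\begin{equation}\label{E:gap}
 \sup_{h\in\rn}\,[g-g(\cdot-h)]<2[g].
\end{equation}
Granting this, apply \eqref{E:kernel} to $u(\cdot+a)-u(\cdot+b)$. We get
$\abs{u(a)-u(b)}\le\theta\nrm I\sum_\beta\nrm{D^\beta u}_{L^{p,1}}$ with
$\theta<2$ independent of $u$, $a$ and $b$. By mollification,
$\sigma(I)\le\theta\nrm I$, and Theorem~\ref{T:span} gives the result.

To prove \eqref{E:gap}, note that by homogeneity $g^*(t)$ is a multiple of
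$t^{1/p-1}$. Normalize $g$ so that $g^*(t)=t^{1/p-1}$. Then $[g]=1$, and
$e_0=\chi_{\{\abs g>1\}}\sgn g$ satisfies $\int\abs{e_0}=1$ and $\int ge_0=p$. If
$\abs e\le1$, then considering the cases $\abs g>1$ and $\abs g\le1$ shows that
\[
 g(e_0-e)\ge\bigl|\abs g-1\bigr|\,\abs{e-e_0}+\abs{e_0}-\abs e .
\]
If moreover $\int\abs e\le1$, integration gives
\begin{equation}\label{E:stability}
 p-\int ge\ge\int\bigl|\abs g-1\bigr|\,\abs{e-e_0}.
\end{equation}

Suppose that \eqref{E:gap} fails. Then
$\abs{E_j}^{-1/p}\int_{E_j}\abs{g-g(\cdot-h_j)}\to2p$ for some $E_j$ and $h_j$,
and by homogeneity we may assume that $\abs{E_j}=1$. Put
$e_j=\chi_{E_j}\sgn(g-g(\cdot-h_j))$ and $e_j'=-e_j(\cdot+h_j)$, so that
$\int ge_j+\int ge_j'\to2p$. The right-hand side of \eqref{E:stability} then tends
to zero for both $e=e_j$ and $e=e_j'$. These functions are bounded by $1$, and
$\abs{\{1-\eta<\abs g<1+\eta\}}\to0$ as $\eta\to0$. So both sequences converge to
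$e_0$ in $L^1$, whence $\nrm{e_0+e_0(\cdot+h_j)}_{L^1}\to0$. But the function
$h\mapsto\nrm{e_0+e_0(\cdot+h)}_{L^1}$ is continuous, equals $2$ at the origin and
tends to $2$ at infinity. It has no zero, since a nonzero integrable function
cannot be periodic. Its infimum is thus positive, a contradiction.
\end{proof}

\end{document}
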